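\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{\mathbf P}
\def\E{\mathbf E}
\def\FIID{\mathsf{FIID}}
\def\clust{\mathsf{clust}}
\def\un{\mathsf{un}}
\def\Aut{\mathsf{Aut}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Infinite clusters with independent uniform labels:\\
a factor of i.i.d.\ on every transitive graph that is not two-ended}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an infinite transitive graph has a factor of i.i.d.\ labeling with uniform marginals and infinite clusters of equal labels if and only if it is not two-ended. In that case, even on $\Z^2$, all clusters can be infinite and their labels can be independent. For a finitely generated infinite group that is not virtually cyclic, uniform labels with infinite clusters can be obtained from any free ergodic action. On regular trees we find the optimal upper bound for the growth of the clusters.
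\end{abstract}

\section{Introduction}

This paper settles, for every group and every finite generating set, a question from Gaboriau's ICM survey (Question 5.6 in \cite{Gab}). Throughout, $G=(V,E)$ is an infinite, connected, locally finite, vertex-transitive graph and $o$ is a fixed vertex. We write $B(v,r)$ and $S(v,r)$ for balls and spheres, and $\un[0,1]$ for the uniform distribution. A {\it factor of i.i.d.}\ ($\FIID$) is a measurable $\Aut(G)$-equivariant function of an i.i.d.\ $\un[0,1]$ family indexed by $V$, the {\it source}. For a labeling $\Theta$ of $V$, the subgraph $\clust(\Theta)$ keeps the edges whose endpoints have the same label. Its components are the {\it clusters}.

The question was whether an $\FIID$ labeling of a Cayley graph with $\un[0,1]$ marginals can have only finite clusters. Mester \cite{Mester} constructed a counterexample on the $3$-regular tree $\T_3$, including a version in which all clusters are infinite, and remarked that the method extends to nonamenable Cayley graphs. It needs an invariant forest whose trees branch into at least three infinite parts, which no amenable Cayley graph has. It turns out that amenability is not an obstacle.

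\begin{theorem}\label{t.main}
If $G$ is not two-ended, then it has an $\FIID$ labeling $\Theta$ such that almost surely every cluster is infinite and, conditionally on $\clust(\Theta)$, the labels of the clusters are i.i.d.\ $\un[0,1]$. If $G$ is two-ended, then every $\FIID$ labeling with atomless marginals has only finite clusters almost surely.
\end{theorem}

Unimodularity is not assumed. The independence strengthens \cite{Mester} already on $\T_3$: there, two neighboring clusters that get separated at a late step share many initial bits.

If we do not ask for independence, then the i.i.d.\ source is not needed either. Recall that an action is {\it nonsingular} if it preserves null sets; this includes measure preserving actions.

\begin{theorem}\label{t.actions}
Let $\Gamma$ be an infinite group with a finite generating set $\Sigma$, and take any essentially free, ergodic, nonsingular action of $\Gamma$ on an atomless standard probability space $(X,\mu)$. The following are equivalent.
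\begin{enumerate}
\item[(i)] $\Gamma$ is not virtually cyclic.
\item[(ii)] There is a measurable $\theta:X\to[0,1]$ with distribution $\un[0,1]$ such that almost every point is in an infinite component of the graph $\big\{\{x,sx\}:s\in\Sigma,\ \theta(x)=\theta(sx)\big\}$.
\end{enumerate}
\end{theorem}

The clusters of an $\FIID$ with atomless marginals are still small in a sense: they are hyperfinite, by Chifan and Ioana \cite{CI}. On the $d$-regular tree, the expected number of vertices of the cluster of $o$ within distance $r$ is $O(r(d-1)^{r/2})$. This follows from the correlation decay of \cite{BSzV}; for one-ended unimodular trees it is proved by mass transport in \cite{AFH}, where the canopy tree is noted to attain the growth rate $\sqrt{d-1}$. Our last result gives the best possible bound.

\begin{theorem}\label{t.size}
Let $G=\T_d$ with $d\ge3$, and let $q=d-1$.
\begin{enumerate}
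\item[(a)] Every real-valued $\FIID$ labeling with atomless marginals satisfies
$$\E\big|\{v\in B(o,r):\Theta(v)=\Theta(o)\}\big|=o(q^{r/2}).$$
\item[(b)] For every positive function $\psi(r)\to0$ there are radii $r_n\to\infty$ and a labeling as in Theorem~\ref{t.main} such that almost surely, for every $v$ and all large $n$, the cluster of $v$ has at least $\psi(r_n)q^{r_n/2}$ vertices in $B(v,r_n)$.
\end{enumerate}
\end{theorem}

Part (b) concerns a sequence of radii. We do not determine how fast the clusters can grow at all radii simultaneously.

We use several earlier ideas. That clusters and labels should be built together, scale by scale, comes from \cite{Mester}. Independently colored random partitions were studied by Steif and Tykesson \cite{ST}. Answering their questions, Sly and Zhang \cite{SZ} proved that the extremal stationary voter models on $\Z^d$, $d\ge3$, are $\FIID$s; there the labels take two values and the classes need not be connected. Their key idea is to favor mergers of equal colors in a way that becomes invisible after averaging over the colors, and Lemma~\ref{l.labels} is a version of it. Hierarchies of Voronoi cells are a standard tool (see e.g.\ \cite{Timar}), and Section~\ref{s.actions} uses the random coloring device of Ab\'ert and Weiss \cite{AW}. For mass transport and the ergodicity of i.i.d.\ processes, see \cite{LP}.

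Finally, a convention. By splitting binary digits, the source provides countably many independent sources. One of them can be used to order any ball. With another, each vertex can then sample independently from a finite set of objects near it. So such random choices are $\FIID$s, and they use the source only within a bounded distance.

\section{Scaffolds and their labels}\label{s.scaffolds}

We first label an abstract forest, postponing the question of how it fits into $G$. The basic step lets a vector pick, from a list of candidates, one that resembles it.

Let $K=k^m$, let $u\in(0,1]^m$, and let $y=(y^1,\dots,y^K)$ be a list of vectors in $[0,1]^m$. Sort the list by first coordinates (ties by index), cut it into $k$ consecutive groups of equal size, and keep group number $\lceil ku_1\rceil$. Do the same within this group using second coordinates and $u_2$, and so on. After $m$ steps a single index $s(u,y)$ is left.

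\begin{lemma}\label{l.sort}
Let $U,Y^1,\dots,Y^K$ be independent and uniform on $[0,1]^m$. For each fixed $y$, the index $s(U,y)$ is uniform on $\{1,\dots,K\}$. Moreover, $\E|U_i-Y_i^{s(U,Y)}|\le3/\sqrt k$ for each $i$.
\end{lemma}

\begin{proof}
For fixed $y$, the indices are in bijection with the sequences of $m$ group numbers, which gives the first claim. Before step $i$ there are $N\ge k$ candidates left, and their $i$th coordinates are still i.i.d.\ $\un[0,1]$. Let $F$ be their empirical distribution function. Both $U_i$ and $F(Y_i^{s(U,Y)})$ lie in the same interval of length $1/k$. The Dvoretzky--Kiefer--Wolfowitz inequality $\P(\sup_t|F(t)-t|>x)\le2e^{-2Nx^2}$ (see \cite{Massart}) gives $\E\sup_t|F(t)-t|\le2/\sqrt N$, and the second claim follows.
\end{proof}

For the whole paper let $k_n:=n^4$, and let $\omega=(\omega_1,\omega_2,\dots)$ be a sequence of independent sources.

\begin{definition}
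Let $m_1,m_2,\dots$ be positive integers and $K_n:=k_n^{m_n}$. A {\bf scaffold} consists of the following data for each $n\ge1$.
\begin{itemize}
\item A set $V_n\subset V$ which is a factor of $\omega_n$. For $x\in V_n$, the triples $(n,x,j)$ with $0\le j<m_n$ are {\bf nodes} of level $n$ sitting at $x$. Together they form a {\bf bundle}.
\item A factor of $(\omega_n,\omega_{n+1})$ which either declares a bundle of level $n$ an {\bf orphan}, or gives it a list of $K_n$ {\bf options}. An option is an $m_n$-tuple of nodes of level $n+1$, and no node appears twice on the same list.
\end{itemize}
\end{definition}

Using new sources, give each node $a$ an independent $\un[0,1]$ {\it tag} $U(a)$. A bundle which is not an orphan {\it chooses} option number $s(u,y)$, where $u$ is its own vector of tags and $y$ lists the tag vectors of its options. The entries of the chosen option become, in order, the {\it parents} of the nodes of the bundle. Let $\sigma$ be the collection of all choices.

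Write $a_n$ for the ancestor of $a$ at level $n$, counting $a$ as its own ancestor. Call $a$ {\it eternal} if $a_n$ exists for all large $n$. Having a common ancestor is an equivalence relation on eternal nodes, and its classes are the {\it families}.

\begin{lemma}\label{l.labels}
Given $\omega$, the choices are independent and uniform. Almost surely $\lambda(a):=\lim_nU(a_n)$ exists for every eternal $a$, and it depends only on the family of $a$. Given $(\omega,\sigma)$, the values of $\lambda$ on the different families are i.i.d.\ $\un[0,1]$.
\end{lemma}

\begin{proof}
Condition on $\omega$ throughout. Let $U^n$ and $\sigma^n$ be the tags and the choices at level $n$. We claim that
\begin{equation}\label{e.indep}
\hbox{all entries of }\ \sigma^1,\dots,\sigma^{n-1},U^n,U^{n+1},\dots\ \hbox{ are independent and uniform.}
\end{equation}
This holds for $n=1$. If it holds for $n$, condition on everything listed except $U^n$. The entries of $\sigma^n$ are then functions of disjoint blocks of $U^n$, and each is uniform by Lemma~\ref{l.sort}. This proves \eqref{e.indep} for $n+1$, and the first assertion follows.

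The node $a_n$ is determined by $\sigma^1,\dots,\sigma^{n-1}$. So \eqref{e.indep} and Lemma~\ref{l.sort} give
$$\E\big(|U(a_{n+1})-U(a_n)|\,;\ a_{n+1}\hbox{ exists}\big)\le3/n^2 .$$
This is summable, hence the limits exist.

Now fix nodes $a^1,\dots,a^t$, a continuous $g:[0,1]^t\to\R$, and an event $A$ that depends on finitely many choices. Let $D_n$ be the event that $a^1_n,\dots,a^t_n$ exist and are distinct. For large $n$, by \eqref{e.indep},
$$\E\big(g(U(a_n^1),\dots,U(a_n^t))\,;\ A\cap D_n\big)=\P(A\cap D_n)\int g .$$
The events $D_n$ decrease to the event that $a^1,\dots,a^t$ are eternal and belong to different families. Letting $n\to\infty$ proves the last assertion.
\end{proof}

\begin{definition}
A {\bf realization} of a scaffold is an equivariant measurable rule, using only $(\omega,\sigma)$, which declares some eternal nodes {\bf good}, and assigns to each family containing a good node an infinite connected subset of $V$, its {\bf core}. Different cores must be disjoint, and good nodes must exist with positive probability.
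\end{definition}

\begin{lemma}\label{l.cores}
If some scaffold on $G$ has a realization, then $G$ has a labeling as in the first part of Theorem~\ref{t.main}, in which every cluster contains exactly one core.
\end{lemma}

\begin{proof}
By ergodicity, cores exist almost surely. Using a new source, let every vertex outside the cores point to a random neighbor that is closer to their union. Attach each vertex to the core it reaches along the pointers. This partitions $V$ into infinite connected sets. Label each of them by the $\lambda$-value of its family. Given $\omega$, $\sigma$ and the pointers, these labels are i.i.d.\ $\un[0,1]$ by Lemma~\ref{l.labels}. In particular they are distinct, so our sets are exactly the clusters.
\end{proof}

\section{High Level Overview}\label{s.overview}

By the theorems of Gromov and Trofimov (see \cite{Trofimov} and \cite[Section 5]{Woess}), either $|B(o,r)|$ is comparable to $r^D$ for an integer $D\ge1$, or it grows faster than every power of $r$. The case $D=1$ occurs exactly when $G$ is two-ended \cite{IS}, which for a Cayley graph means that the group is virtually cyclic. This leaves three cases.

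{\it Linear growth.} If $G$ contains $t$ disjoint infinite connected sets, then $\liminf|B(o,r)|/r\ge t$. So a labeling has only finitely many infinite clusters. By ergodicity, the set of their labels is a deterministic finite set. If the marginals are atomless, then almost surely no vertex has a label in this set, so the set is empty. This proves the second part of Theorem~\ref{t.main}. Applied to the orbits of an action, it also proves (ii)$\Rightarrow$(i) in Theorem~\ref{t.actions}.

{\it At least cubic growth.} We take $m_n=1$ and simply join each node to its parent by a path. If the nodes of a level have density $\rho$, then the paths need length $\ell$ at most about $\rho^{-1/3}$. A given path then meets an unrelated one with probability about $\rho\ell^2$, which is small. So we can afford to give up on the paths that collide. This is done in Section~\ref{s.main}.

{\it Quadratic growth.} Now $\rho\ell^2$ is not small, and in $\Z^2$ paths cannot pass each other at all. In Section~\ref{s.plane} a bundle will be a large convex box carrying a Lipschitz function, and its nodes will be the integer level sets. A choice adds a constant to this function. The main point is that, whatever the choices are, the functions of many small boxes extend to a larger box so that their level sets of equal height become connected.

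\section{The main construction}\label{s.main}

Assume that $|B(o,r)|\ge cr^3$. In what follows, $c$ and $C$ denote positive constants that do not depend on the level.

Let $H_x$ be the stabilizer of $x$ in $\Aut(G)$, and let $\Delta(x,y):=|H_xy|/|H_yx|$. Then $\Delta(x,y)\Delta(y,z)=\Delta(x,z)$, and every diagonally invariant $f:V^2\to[0,\infty)$ satisfies
\begin{equation}\label{e.mtp}
\sum_xf(x,o)=\sum_yf(o,y)/\Delta(o,y);
\end{equation}
see \cite[Section 8.2]{LP}. Call a path {\it descending} if $\Delta(x,y)\ge1$ for each of its steps $(x,y)$. At least $cr^3$ vertices can be reached from $o$ by descending paths of length at most $r$. Indeed, if $\Delta\equiv1$, then all paths are descending. Otherwise some oriented edge has $\Delta(x,y)>1$. Its orbit is a digraph with outdegree $|H_xy|$ and indegree $|H_yx|$, in which a finite set $A$ has at least $\Delta(x,y)|A|$ out-neighbors. So the number in question even grows exponentially.

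Put
$$\rho_n:=2^{-5n},\qquad N_n:=2k_n/\rho_{n+1},\qquad \ell_n:=C_04^n,$$
where the integer $C_0$ is so large that $c\ell_n^3\ge N_n$ for all $n$. From $\omega_n$ we make the following independent samples. Each vertex is put into $V_n$ with probability $\rho_n$. Each $x\in V$ picks a uniformly random list of $N_n$ distinct {\it targets} among the vertices it can reach by descending paths of length at most $\ell_n$. For each target it also picks a uniformly random shortest descending path leading there. These are the {\it paths of level $n$}. By \eqref{e.mtp},
\begin{equation}\label{e.load}
\E(\hbox{number of paths of level $n$ through a given vertex})\le N_n(\ell_n+1).
\end{equation}

We take $m_n=1$ and write nodes as $(n,x)$. The {\it terminals} of a level $n$ path from $x$ to $y$ are $(n,x)$ and $(n+1,y)$. The path is {\it open} if both are nodes, that is, if $x\in V_n$ and $y\in V_{n+1}$. The options of $(n,x)$ are the level $n+1$ nodes at the first $k_n$ targets of $x$ that lie in $V_{n+1}$. If there are fewer than $k_n$ such targets, then $(n,x)$ is an orphan. Their number is binomial with mean $2k_n$, so by Chebyshev's inequality, given $\omega_1,\dots,\omega_n$, a node of level $n$ is an orphan with probability at most $2/k_n$.

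This defines the scaffold. When we study $(\omega,\sigma)$, Lemma~\ref{l.labels} allows us to treat the choices as independent uniform variables attached to the pairs $(n,x)$, independent of $\omega$.

An open path $\gamma$ of level $n$ is {\it blocked} if there is an open path $\gamma'$, of some level $n'$, which has no terminal in common with $\gamma$ and satisfies
\begin{equation}\label{e.blocked}
\gamma(i)=\gamma'(i')\quad\hbox{for some $i,i'$, where either $n'>n$, or $n'=n$ and $i'\ge i$.}
\end{equation}
Here $\gamma(i)$ is the vertex reached after $i$ steps. If two open paths without a common terminal intersect, then at least one of them is blocked. A node $(n,x)$ is {\it bad} if some open path of level $n$ starting at $x$ is blocked. Let $\beta_n:=\P((n,o)\hbox{ is bad}\mid o\in V_n)$.

Two paths without a common terminal are sampled independently, and the four events that their terminals are nodes are also independent. So a union bound and \eqref{e.load} give
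$$\beta_n\le N_n\rho_{n+1}(\ell_n+1)\sum_{n'\ge n}\rho_{n'}\rho_{n'+1}N_{n'}(\ell_{n'}+1)=4k_n(\ell_n+1)\sum_{n'\ge n}k_{n'}\rho_{n'}(\ell_{n'}+1),$$
and therefore
\begin{equation}\label{e.beta}
\beta_n\le Cn^82^{-n}.
\end{equation}

An ancestor is not a typical node of its level, but the bias is mild.

\begin{lemma}\label{l.bias}
Let $A(y)$, $y\in V$, be an equivariant family of events, determined by the sources $\omega_{n'}$ and the choices of the levels $n'\ge n$, such that $A(y)$ implies $y\in V_n$. Let $n_0<n$ and condition on $a=(n_0,o)$ being a node. Then the probability that $a_n$ exists and sits at a vertex $y$ for which $A(y)$ holds is at most $2k_{n-1}\P(A(o)\mid o\in V_n)$.
\end{lemma}

\begin{proof}
The node $a_{n-1}$ and its targets are determined by $\omega_1,\dots,\omega_{n-1}$ and the choices below level $n-1$. So they are independent of the events $A(y)$. Take a union bound over the $N_{n-1}$ targets, and use $N_{n-1}\rho_n=2k_{n-1}$.
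\end{proof}

Declare a node good if it is eternal, none of its ancestors is bad, and its ancestors sit at infinitely many different vertices. The last condition is almost surely automatic, because $\sum\rho_n<\infty$ implies that each vertex lies in only finitely many $V_n$. By Lemma~\ref{l.bias},
$$\P\big((n_0,o)\hbox{ is not good}\mid o\in V_{n_0}\big)\le\sum_{n\ge n_0}\frac2{k_n}+\beta_{n_0}+\sum_{n>n_0}2k_{n-1}\beta_n ,$$
and by \eqref{e.beta} this is less than $1$ for large $n_0$.

The core of a family is the union of the paths leading from its good nodes to their parents. Ancestors of good nodes are good, and any two members of a family have a common ancestor. So a core is infinite and connected. Paths used by different families have no common terminal and are not blocked, so they are disjoint. We have a realization, and Lemma~\ref{l.cores} proves Theorem~\ref{t.main} for graphs of at least cubic growth.

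\section{Height functions and the second construction}\label{s.plane}

Now assume that $G$ has quadratic growth. By Trofimov's theorem \cite{Trofimov}, $\Aut(G)$ preserves a partition of $V$ into finite blocks, on which it induces a finitely generated virtually nilpotent group with finite stabilizers. This group has quadratic growth, so it is virtually $\Z^2$ and maps with finite kernel onto a plane crystallographic group. Thus $\Aut(G)$ acts on $\R^2$ by isometries. Sending $o$ to a point fixed by the finite image of $H_o$, we get an equivariant quasi-isometry $\phi:V\to\R^2$. After rescaling the plane, we may assume that for some $\eta\le1/8$:
\begin{enumerate}
\item[$(*)$] Every point is within $\eta$ of $\phi(V)$. If $|\phi(u)-\phi(v)|\le3\eta$, then $u$ and $v$ are joined by a path of $G$ whose image stays within $1/4$ of $\phi(u)$.
\end{enumerate}
All distances in this section are Euclidean, and for vertices they are measured through $\phi$.

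\subsection*{Two facts about the plane}

A {\it marked body} is a compact convex set $D$ with two distinct boundary points $p^+,p^-$, its {\it poles}, and an outer unit normal at each pole. Given a continuous $h:D\to\R$, call $z\in D$ {\it linked} if $D$ contains a path from $z$ to $p^+$ on which $h\ge h(z)$, and a path from $z$ to $p^-$ on which $h\le h(z)$.

\begin{lemma}\label{l.level}
If there are linked points of height $j$, then they all lie in one component of $\{h=j\}$, and this component meets $\partial D$.
\end{lemma}

\begin{proof}
Suppose that a continuous function on a square is at least $j$ on the top side and at most $j$ on the bottom side. Then its $j$-level set is compact and meets every path from top to bottom. By planar duality, it has a connected subset meeting both the left and the right side.

Let $z,z'$ be linked points of height $j$. Map the top side of the square to a path from $z$ through $p^+$ to $z'$ on which $h\ge j$, and the bottom side to a path from $z$ through $p^-$ to $z'$ on which $h\le j$. Map the left side to $z$ and the right side to $z'$. By convexity this extends to a continuous map of the square into $D$, and the fact above joins $z$ to $z'$ within $\{h=j\}$. For the second claim, map the top and bottom sides to the paths from $z$ to the poles, the left side to $z$, and the right side to an arc of $\partial D$.
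\end{proof}

\begin{lemma}\label{l.routing}
Let $Q$ be a unit square with opposite sides $Q^+,Q^-$. For every $\delta>0$ there is $\kappa=\kappa(\delta)\in(0,\delta)$ with the following property. Let $D_1,\dots,D_t\subset Q$ be marked bodies at distance at least $\delta$ from each other and from $\partial Q$, each with its poles at least $\delta$ apart. Then there are paths $\alpha_i^\pm$ in $Q$, from the pole $p_i^\pm$ to $Q^\pm$, such that:
\begin{enumerate}
\item[(a)] $\alpha_i^\pm$ begins with a segment along the given normal, called its {\bf ramp}. The ramp is at distance at least $\kappa$ from the other bodies, and the rest of the path is at distance at least $\kappa$ from all the bodies.
\item[(b)] Each $\alpha_i^+$ is at distance at least $\kappa$ from each $\alpha_j^-$, and $\alpha_i^\pm$ is at distance at least $\kappa$ from the three sides other than $Q^\pm$.
\end{enumerate}
\end{lemma}

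\begin{proof}
First fix one configuration, and use ramps of length $\delta/4$. The bodies with their two ramps attached are disjoint compact sets, none of which separates the plane. So their complement in the open square is a connected domain. One at a time, draw a simple polygonal arc in this domain from the tip of each $+$ ramp to a new interior point of $Q^+$, and remove it from the domain. Each arc joins two different components of the complement of the domain, so the domain stays connected. Finally, join the tip of each $-$ ramp to the midpoint of $Q^-$ within what is left; these last paths may meet each other. All the distances in (a) and (b) are positive, say at least $2\kappa$.

For nearby configurations (in the Hausdorff metric, with nearby poles and normals) we can keep these paths and join the new tips to the old ones by short segments. This gives (a) and (b) with $\kappa$. Since $t$ is bounded in terms of $\delta$, the space of configurations is compact by Blaschke's selection theorem. So one $\kappa$ works for all of them.
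\end{proof}

\subsection*{The boxes}

Let $m_1:=1$ and $m_{n+1}:=m_nK_n$. Let $\eps_n:=2^{-n}\eps_0$, where $\eps_0\le1/100$ will be fixed below. Choose $r_n$ growing so fast that, with $L_n:=r_n/\eps_n$ and $w_n:=\kappa(\eps_n^2)L_n$,
\begin{equation}\label{e.scales}
w_n\ge m_{n+1}\qquad\hbox{and}\qquad r_{n+1}\ge L_n/\eps_n .
\end{equation}
Note that $w_n<\eps_nr_n$.

Using $\omega_n$, we select vertices in rounds. In each round all vertices get fresh $\un[0,1]$ numbers. A vertex is selected if its number is strictly the largest within distance $r_n$, and no vertex within distance $r_n$ was selected earlier. An eligible vertex is selected with probability bounded below in each round. So the selected set almost surely increases to a maximal set with mutual distances greater than $r_n$. The Voronoi cells of the image of this limit set lie within $r_n+\eta$ of their centers.

We stop after a large but finite number $T_n$ of rounds. Let $V_n$ be the set of selected vertices $x$ whose Voronoi cell, at that time, lies within $2r_n$ of $\phi(x)$. This property, and the cell when it holds, depend only on the selected vertices within $5r_n$ of $x$. The {\it box} of $x\in V_n$ is its cell shrunk towards $\phi(x)$ by the factor $1-\eps_n$. Every cell contains the disc of radius $r_n/2$ about its center. Hence a box contains the disc of radius $r_n/4$, and different boxes of level $n$ are at least $\eps_nr_n$ apart.

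Fix a finite set of orthonormal frames which is invariant under the point group of our action. Using $\omega_n$, each vertex picks one at random, and its box inherits it. The words horizontal, left and right inside a box refer to this frame. The poles $p^+$ and $p^-$ of a box are the left and right endpoints of the horizontal chord through its center. The normals, and everything else that we draw in a box, are chosen by a fixed rule in the coordinates of its frame. This makes the construction equivariant. Only countably many configurations occur, so there is no issue of measurability.

In a box $D$ of level $n+1$, draw the square grid of mesh $L_n$ that is parallel to the frame and has a vertex at the center. A grid square is {\it used} if its $L_n$-neighborhood lies in $D$. The four squares at the center are used. A vertex $x$ is {\it $n$-safe} if the disc of radius $3r_n$ about $\phi(x)$ lies in a used square of some box $D$ of level $n+1$. If also $x\in V_n$, then its box is a {\it child} of $D$. Being $n$-safe depends only on $\omega_{n+1}$.

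We claim that if $T_{n+1}$ is large enough, then
\begin{equation}\label{e.safe}
\P(o\hbox{ is not $n$-safe})\le C_1\eps_n,
\end{equation}
where $C_1$ depends only on $\phi$. The selected set stabilizes in every bounded region, so it is enough to prove this, with a smaller constant, for $T_{n+1}=\infty$. Then the cells cover the plane. A vertex that is not $n$-safe is within $2\eps_{n+1}r_{n+1}+3L_n$ of the boundary of its cell, or within $3r_n$ of a grid line of that cell. By \eqref{e.scales}, the $1$-neighborhood of this part of a cell has area $O(\eps_nr_{n+1}^2)$, while the cell has area at least $\pi r_{n+1}^2/4$. The number of vertices mapped into a set is at most a constant times the area of its $1$-neighborhood. So in every large enough disc, the proportion of vertices that are not $n$-safe is $O(\eps_n)$. Taking expectations and using transitivity gives \eqref{e.safe}.

The scaffold is now easy to describe. The bundle at $x\in V_n$ is an orphan unless its box is a child of the box of some $y\in V_{n+1}$. In that case its options are the $K_n$ tuples
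$$\big((n+1,y,s+j)\big)_{0\le j<m_n},\qquad s\in\{0,m_n,\dots,(K_n-1)m_n\}.$$
We call the chosen $s$ the {\it shift} of the child. The good nodes are the eternal nodes of level $1$.

Fix $\eps_0$ so that $\sum_nC_1\eps_n<1$, and take $T_1$ so large that $\P(o\in V_1)>0$. The vertex at which the level $n$ ancestor of $(1,o,0)$ sits is determined by $\omega_1,\dots,\omega_n$. So \eqref{e.safe} shows that good nodes exist with positive probability.

\subsection*{The heights}

\begin{lemma}\label{l.heights}
For any values of the shifts, one can assign to each box $D$ of each level $n$ a $1$-Lipschitz function $h_D:D\to[0,m_n-1]$ with the following property. If $D'$ is a child of $D$ with shift $s$, then $h_D=h_{D'}+s$ on $D'$, and every linked point of $D'$ is linked in $D$.
\end{lemma}

\begin{proof}
At level $1$ take $h_D\equiv0$. Now let $D$ have level $n+1$, and write $L=L_n$, $w=w_n$ and $M=m_{n+1}-1$. Thus $M<w$.

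We first draw two interlocking combs. Let $J$ be the smallest interval containing the vertical coordinates of all points of the used squares. The left endpoints of the horizontal chords of $D$ with vertical coordinate in $J$ form an arc, the {\it left spine}, which contains $p^+$. The {\it right spine} is defined in the same way and contains $p^-$. Call the horizontal grid lines alternately even and odd. The comb $C^+$ consists of the left spine and the even sides of the used squares, each extended horizontally to the left spine. The comb $C^-$ consists of the right spine and the odd sides, extended to the right spine.

The combs are at least $L/2$ apart. This is clear for their horizontal parts. Next, the points whose $L$-neighborhood lies in $D$ form a convex set containing the used squares. So every $z\in C^+$ lies weakly to the left of such a point $z_0$ on the same horizontal line. A point of the right spine whose vertical coordinate is within $L/2$ of that of $z_0$ is at least $L/2$ to the right of $z_0$. Hence $z$ is at least $L/2$ from the right spine. The case of $C^-$ and the left spine is symmetric.

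In each used square, apply Lemma~\ref{l.routing} to the children, after scaling by $1/L$. Here $\delta=\eps_n^2$, and $Q^+$ is the even side. Let $F^\pm$ be the union of $C^\pm$ and all the paths $\alpha_i^\pm$, and let $F$ be the union of the children. A $+$ path keeps distance $w$ from the vertical and the odd grid lines, and a $-$ path from the vertical and the even ones. Both keep distance $L$ from the spines. The children keep distance $r_n$ from the grid lines and the spines. Together with Lemma~\ref{l.routing}, this gives:
\begin{enumerate}
\item[(1)] $F^+$ and $F^-$ are at least $w$ apart.
\item[(2)] The comb $C^\pm$ and the parts of the paths $\alpha_i^\pm$ after their ramps form a path-connected set, which contains the pole $p^\pm$ of $D$ and is at distance at least $w$ from $F$.
\item[(3)] A child and its ramps are at distance at least $w$ from all other children.
\end{enumerate}

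Define $f:F\to[0,M]$ as $h_{D'}+s$ on a child $D'$ with shift $s$. It is $1$-Lipschitz by (3). Put
$$f^+(z):=\min\Big(M,\ \inf_{y\in F}\big(f(y)+|z-y|\big)\Big),\qquad f^-(z):=\max\Big(0,\ \sup_{y\in F}\big(f(y)-|z-y|\big)\Big).$$
These are $1$-Lipschitz extensions of $f$ with values in $[0,M]$. At distance at least $w$ from $F$ they equal $M$ and $0$, respectively. By (1), the function equal to $f^+$ on $F\cup F^+$ and to $f^-$ on $F\cup F^-$ is $1$-Lipschitz. Let $h_D$ be its largest $1$-Lipschitz extension to $D$ with values in $[0,M]$.

Let $z$ be on the ramp that starts at the $+$ pole $p$ of a child $D'$. The ramp is normal to the convex set $D'$, so $|z-y|\ge|p-y|$ for all $y\in D'$. Hence $f(y)+|z-y|\ge f(p)$ for these $y$, and by (3) also for all other $y\in F$. So $h_D\ge h_D(p)$ along the ramp. By (2), we can continue from its tip to the $+$ pole of $D$ with $h_D=M$. The same argument, with the inequalities reversed, works for the $-$ poles. Thus linked points of $D'$ are linked in $D$.
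\end{proof}

All points of a level $1$ box are linked. So if $a=(n,x,j)$ is an ancestor of a good node and $D$ is the level $n$ box of $x$, then $D$ has linked points of height $j$. Let $Z(a)$ be the component of $\{h_D=j\}$ containing them, as in Lemma~\ref{l.level}. By Lemma~\ref{l.heights}, $Z(a)\subset Z(a_{n+1})$. The latter set meets both a used square and the boundary of the parent box, so its diameter is at least $L_n$.

For a family containing a good node, let $Z$ be the union of all these sets $Z(a)$. Then $Z$ is connected and unbounded. The sets $Z$ of two different families are at least $1$ apart. Indeed, a point of one and a point of the other lie in $Z(a)$ and $Z(b)$ for two different nodes $a,b$ of the same level. These sets either lie in different boxes, or have different integer heights in the same box.

By $(*)$ and the connectedness of $Z$, the vertices within $\eta$ of $Z$ lie in a single component of the subgraph spanned by the vertices within $3/8$ of $Z$. Let this component be the core of the family. The cores are infinite, connected and disjoint. By Lemma~\ref{l.cores}, the proof of Theorem~\ref{t.main} is complete.

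\section{Replacing the source by any free action}\label{s.actions}

We prove (i)$\Rightarrow$(ii) in Theorem~\ref{t.actions}. Let $G$ be the Cayley graph of $(\Gamma,\Sigma)$. After discarding an invariant null set, the action is free and each orbit is a copy of $G$.

Take the scaffold and realization from Section~\ref{s.main} or~\ref{s.plane}, and combine $\omega_n$ and the source of the level $n$ tags into one source $\zeta_n$. At each level, the paths have bounded length, or the boxes have bounded size and the number of rounds is finite. So there are radii $R_1\le R_2\le\dots$ with the following locality property.
\begin{enumerate}
\item[(L)] The restrictions of $\zeta_{n'}$ to $B(x,R_{n'})$, for $n'\ge n$, determine whether $(n,x,j)$ is a node, whether it is good, and what its ancestors and their tags are. Its ancestor of level $n'$ sits in $B(x,R_{n'})$.
\end{enumerate}

Borel graphs of bounded degree have proper Borel colorings with finitely many colors \cite{KST}. So there is a finite Borel coloring $c_n$ of $X$ which is injective on every ball of radius $2R_n$. Since $\mu$ is atomless, $\mu^2$-almost every pair $(x,x')$ lies in two different orbits. Refine $c_n$ by sufficiently many members of a countable family of Borel sets separating points. We may then assume that the pairs for which $B(x,2R_n)$ and $B(x',2R_n)$ share a $c_n$-color have measure at most $2^{-n}$.

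Let $\xi=(\xi_{n,i})$ be i.i.d.\ $\un[0,1]$, put $\zeta_n(x):=\xi_{n,c_n(x)}$, and run the construction on every orbit with these sources. For each fixed $x$, the restrictions of the $\zeta_n$ to the balls $B(x,2R_n)$ have the same joint law as for true independent sources. By (L), the probability that a good node sits at $x$ is therefore a positive constant, and $\lambda$ almost surely exists for all good nodes at $x$. The cores are infinite, connected and disjoint, since our proofs of these properties were deterministic.

By the Borel--Cantelli lemma, for almost every pair $(x,x')$ there is an $n_0$ such that the two balls share no $c_n$-color for $n\ge n_0$. Fix such a pair and any $n\ge n_0$. The $\lambda$-value of a good node at $x$ of level at most $n$ is also the $\lambda$-value of one of the finitely many nodes of level $n$ in $B(x,R_n)$. By (L), these values are functions of the restrictions of $\zeta_{n'}$ to $B(x,2R_{n'})$, $n'\ge n$. So they are independent of the corresponding values for $x'$. They also have no atoms, by Lemma~\ref{l.labels}. Hence almost surely no good node at $x$ has the same $\lambda$-value as a good node at $x'$.

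By Fubini's theorem, we can fix $\xi$ so that good nodes sit at a set of points of positive measure, $\lambda$ exists for the good nodes at almost every point, and the last conclusion holds for almost every pair $(x,x')$. Let $Y_t$ be the set of points carrying a good node with $\lambda$-value $t$. Then $Y_t\times Y_t$ is null for every $t$, and so $\Gamma Y_t$ is null.

By ergodicity, almost every orbit contains a core. Extend the labels from the cores as in Lemma~\ref{l.cores}, choosing the pointers by a fixed order on the generators and their inverses. All clusters of the resulting function on $X$ are infinite. Its distribution is atomless, since up to a null set it takes the value $t$ only on $\Gamma Y_t$. Composing it with its distribution function gives the required $\theta$. \qed

\section{The size of the clusters on a tree}\label{s.tree}

It remains to prove Theorem~\ref{t.size}. Let $G=\T_d$, and note that $|S(o,n)|\le2q^n$.

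\subsection*{The upper bound}

View $\T_d$ as the Cayley graph of the free product $\Gamma$ of $d$ copies of $\Z/2\Z$. In this subsection factors only need to be $\Gamma$-equivariant. Write $A_nf(v):=\sum_{u\in S(v,n)}f(u)$.

\begin{lemma}\label{l.spheres}
If $f$ is a bounded real $\FIID$ labeling with mean zero and $\delta>0$, then $\P(|A_nf(o)|>\delta q^n)=o(q^{-n})$.
\end{lemma}

\begin{proof}
On mean zero $\FIID$ labelings, with the norm $\|g\|_2^2=\E\, g(o)^2$, the operator $A_1$ is self-adjoint and has norm $2\sqrt q$ (see \cite{LN,BSzV}). We have $A_2=A_1^2-d$, and $A_{n+1}=A_1A_n-qA_{n-1}$ for $n\ge2$. So for $n\ge1$, the operator $A_n$ is a polynomial in $A_1$ whose value at $2\sqrt q\cos t$ is
$$q^{n/2}\,\frac{\sin(n+1)t-q^{-1}\sin(n-1)t}{\sin t}.$$
For $n\ge3$, the value of $A_n-qA_{n-2}$ is therefore $2q^{n/2}\big(\cos nt-q^{-1}\cos(n-2)t\big)$, so its norm is at most $3q^{n/2}$.

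Let $g$ be a mean zero $\FIID$ with $|g|\le b:=2\|f\|_\infty$, and fix $J$ with $2bq^{-J}\le\delta/4$. For $n>2J$,
$$A_ng=\sum_{j<J}q^j(A_{n-2j}-qA_{n-2j-2})g+q^JA_{n-2J}\,g .$$
The last term is at most $\delta q^n/4$ in absolute value, and the sum has norm at most $3Jq^{n/2}\|g\|_2$. By Chebyshev's inequality,
\begin{equation}\label{e.weak}
\P\big(|A_ng(o)|>\delta q^n/2\big)\le(12J/\delta)^2\,\|g\|_2^2\,q^{-n}.
\end{equation}

Let $f_R(v)$ be the conditional expectation of $f(v)$ given the source in $B(v,R)$. In the expansion of $\E(A_nf_R(o))^4$, a term vanishes unless each of its four vertices is within $2R$ of another one. So this moment is $O(q^{2n})$, and $\P(|A_nf_R(o)|>\delta q^n/2)=O(q^{-2n})$ for fixed $R$. Now apply \eqref{e.weak} to $g=f-f_R$, whose norm tends to $0$ as $R\to\infty$.
\end{proof}

Let $\Theta$ have atomless marginals. Having equal labels defines a subrelation of the orbit relation of the Bernoulli shift. By \cite{CI}, for any such subrelation the space splits into invariant pieces: one on which it is hyperfinite, and countably many on which it is ergodic. The label is constant on an ergodic piece, so those pieces are null and our relation is hyperfinite.

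Let $\partial\T_d$ be the compact space of ends. Hyperfinite relations have Zimmer's fixed point property \cite{Zimmer}. Applied to the probability measures on $\partial\T_d$, it gives an $\FIID$ family $(\nu_v)_{v\in V}$ of such measures, with $\nu_u=\nu_v$ whenever $\Theta(u)=\Theta(v)$. Let $\pi(u,w)$ be the $\nu_u$-measure of the ends $\xi$ for which the ray $[u,\xi)$ contains $w$. Put
$$W_n(w):=\sum_{u\in S(w,n)}\pi(u,w),\qquad M_n(w):=\max_t\big|\{u\in S(w,n):\Theta(u)=t\}\big|.$$
By mass transport, $\E W_n(o)=1$. We claim that for every $\delta>0$,
\begin{equation}\label{e.tails}
\P(W_n(o)>\delta q^n)=o(q^{-n})\qquad\hbox{and}\qquad\P(M_n(o)>\delta q^n)=o(q^{-n}).
\end{equation}
For the first estimate, fix $k$ with $\delta q^k\ge3$. Since $W_n\le A_{n-k}W_k$, the event implies $A_{n-k}(W_k-1)(o)>q^{n-k}$, and Lemma~\ref{l.spheres} applies.

For the second, take a set of equally labeled vertices in $S(o,n)$, an end $\xi$, and $1\le J\le n$. At most $q^{n-J}$ of these vertices $u$ have $[o,u]$ sharing at least $J$ edges with $[o,\xi)$. If exactly $j<J$ edges are shared, then $[u,\xi)$ reaches a vertex of $S(o,j)$ after $n-j$ steps. Integrating over $\xi$ with respect to the common measure $\nu_u$ gives
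$$M_n(o)\le q^{n-J}+\sum_{j<J}\ \sum_{w\in S(o,j)}W_{n-j}(w).$$
Fix $J$ with $q^{-J}\le\delta/2$. The number of terms does not depend on $n$, so the first estimate implies the second.

Finally, let $n=\lfloor r/2\rfloor$. For $u,v$ at distance $r$, let $w_{uv}$ be the vertex of $[u,v]$ at distance $n$ from $u$. For each end $\xi$, either $[u,\xi)$ contains $w_{uv}$ or $[v,\xi)$ contains $w_{vu}$. So $\Theta(u)=\Theta(v)$ implies $\pi(u,w_{uv})+\pi(v,w_{vu})\ge1$. Two applications of mass transport now give
\begin{align*}
\E\big|\{v\in S(o,r):\Theta(v)=\Theta(o)\}\big|&\le2\,\E\sum_{w\in S(o,n)}\pi(o,w)M_{r-n}(w)=2\,\E\big(W_n(o)M_{r-n}(o)\big)\\
&\le2\delta q^{r-n}+8q^r\,\P\big(M_{r-n}(o)>\delta q^{r-n}\big).
\end{align*}
By \eqref{e.tails} the last term is $o(q^n)$. As $\delta$ was arbitrary, the left side is $o(q^{r/2})$. Summing over the spheres proves (a).

\subsection*{The lower bound}

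We run the construction of Section~\ref{s.main} with much more widely separated scales. The targets of $x$ at level $n$ are now all the $N_n:=dq^{\ell_n-1}$ vertices of $S(x,\ell_n)$, in random order. Put $\rho_1:=1$ and $\rho_{n+1}:=2k_n/N_n$, and let
$$r_n:=n+\ell_1+\dots+\ell_{n-1}+2\ell_n,\qquad t_n:=2^{-n}\rho_n/\rho_{n+1}.$$
The ratio $t_n/q^{r_n/2}$ does not depend on $\ell_n$. So we can choose $\ell_1<\ell_2<\dots$ one by one, so large that
\begin{equation}\label{e.treescales}
(\ell_n+1)\sqrt{\rho_{n+1}}\le2^{-n}\qquad\hbox{and}\qquad t_n\ge\psi(r_n)q^{r_n/2}.
\end{equation}

Only \eqref{e.beta} needs a new proof. Condition on a path $\gamma$ of level $n$ being open, and fix $z$, $n'$ and $i'$. Consider the event that some open path $\gamma'$ of level $n'$, with no terminal in common with $\gamma$, has $\gamma'(i')=z$. There are at most $N_{n'}$ candidates for $\gamma'$, so its probability is at most $N_{n'}\rho_{n'}\rho_{n'+1}=2k_{n'}\rho_{n'}$. There are at most $N_{n'}q^{-i'}$ candidates for the last vertex of $\gamma'$, so its probability is also at most $2k_{n'}q^{-i'}$. Hence it is at most the geometric mean $2k_{n'}\sqrt{\rho_{n'}}\,q^{-i'/2}$. Summing over the indices allowed in \eqref{e.blocked} and using \eqref{e.treescales},
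$$\beta_n\le Ck_n\Big(k_n\sqrt{\rho_n}+(\ell_n+1)\sum_{n'>n}k_{n'}\sqrt{\rho_{n'}}\Big)\le Cn^82^{-n}.$$
So we again have a realization, and a labeling as in Theorem~\ref{t.main}.

Call a node of level $n$ {\it lonely} if it is not bad, it has a parent, and at most $t_n$ nodes that are not bad have this parent. Let each lonely node send unit mass to the vertex of its parent. Mass transport gives
$$\P\big((n,o)\hbox{ is lonely}\mid o\in V_n\big)\le t_n\rho_{n+1}/\rho_n=2^{-n}.$$
By Lemma~\ref{l.bias} and the Borel--Cantelli lemma, almost surely every node has only finitely many lonely ancestors.

Given a vertex $v$, take a good node $a$ of the family whose core lies in the cluster of $v$. For large $n$, the node $a_n$ is not lonely. So more than $t_n$ nodes with parent $a_{n+1}$ are not bad, and hence are good. They sit at distinct vertices of the core, within $2\ell_n$ of $a_n$. For large $n$, the node $a_n$ sits within $n+\ell_1+\dots+\ell_{n-1}$ of $v$. So all these vertices lie in $B(v,r_n)$, and \eqref{e.treescales} proves (b). \qed

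\end{document}
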